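# THETA SERIES OF QUATERNION ALGEBRAS AND PLANES IN QUATERNARY LATTICES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give an elementary proof of the theorem of Böcherer and Schulze-Pillot that decides when Yoshida's lifting of degree 2 vanishes. It covers all weights and square free levels, including the case of a constant form. The Fourier coefficients of the lifting are linked to the relevant $L$-value by counting planes in quaternary lattices with Poisson's formula.

## INTRODUCTION

Yoshida [19] attached a Siegel theta series $Y^{(2)}(\varphi_1,\varphi_2)$ to two automorphic forms on a definite quaternion algebra. For square free level, Böcherer and Schulze-Pillot determined when it vanishes, first in weight 2 [3] and then in general [5, Theorem 5.1]. Under the natural hypotheses, a pair of cusp forms always has nonzero lifting. If $\varphi_2$ is constant, the lifting vanishes precisely when the central $L$-value of $\varphi_1$ does.

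Their proof passes to degree 3. It uses characteristic sublattices, the pullback of an Eisenstein series of degree 6, Ibukiyama's differential operators and the Hecke theory of the lifting at the bad primes. Hsieh and Namikawa gave two further proofs for pairs of cusp forms. One [10] evaluates the local integrals in the Rallis inner product formula, which here rests on the second term identity of [8]. The other [9] uses nonvanishing of toric periods modulo a prime, and through it Ratner's theorem. Roberts [16] treats the corresponding question for representations.

The aim of this article is to prove the full theorem without these tools. We do not even use that the lifting is a modular form. The square of a Fourier coefficient counts isometries between planes in two quaternary lattices. These isometries correspond to planes in a third quaternary lattice, and such planes can be counted by Poisson summation. After averaging over the first diagonal entry of the Gram matrix, the main term is the Rankin–Selberg $L$-value. Apart from classical facts on quaternion orders and elliptic modular forms, listed in Section 1, everything is proved here. The method does not recover the Petersson norm of [10] or the results modulo primes of [9].

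Several ingredients have precedents. Lemma 2.1 belongs to Eichler's theory of embeddings, and Lemma 2.3 is an integral form of triality. Lemma 2.4 is a smoothed version of the formula for the second residue of Koecher's zeta function [12]. For the description of planes by pure quaternions see [1, 6]. Proposition 4.1 is essentially a case of Waldspurger's theorem [18], and our proof is an elementary relative of the arguments in [2, 4]. The average in Section 3 is analogous to the Dirichlet series of Kohnen and Skoruppa [13]. The exchange of summations there is a lattice version of reciprocity for triple products, as in [20].

## 1. Yoshida's lifting

Let $D$ be a definite quaternion algebra over $\mathbf Q$ with norm $n$, and let $R$ be an Eichler order of square free level $N$. Their finite adelizations are $\widehat D,\widehat R$. For $p\mid N$ the normalizer of $R_p$ is generated by $R_p^\times$ and an element $\pi_p\in R_p$ with $\pi_p^2=-p$. We put
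$$|x|=\sqrt{n(x)},\quad \tilde x=x/|x|,\quad x^0=x-\tfrac12\operatorname{tr}x,\quad q(x,y)=\begin{pmatrix}n(x)&\frac12\operatorname{tr}(x\bar y)\\ \frac12\operatorname{tr}(x\bar y)&n(y)\end{pmatrix}.$$
Dual lattices $\Lambda^\#$ and Fourier transforms refer to the pairing $\operatorname{tr}(x\bar y)$. The sum of the divisors of $m$ is $\sigma(m)$.

Choose representatives $g_i$ of norm 1 for $D^\times\backslash\widehat D^\times/\widehat R^\times$. Put $I_{ij}=D\cap g_i\widehat Rg_j^{-1}$ and $e_i=|I_{ii}^\times|$. In a sum $\sum'$ over indices $i,j,\dots$, each term is divided by $e_ie_j\cdots$.

Let $U_\nu$ be the space of homogeneous harmonic polynomials of degree $\nu$ on the pure quaternions. It carries the action $(\tau_\nu(a)u)(z)=u(a^{-1}za)$ and the scalar product given by averaging over the unit sphere. A *form of type $\nu$* is a function $\varphi:\widehat D^\times/\widehat R^\times\to U_\nu$ with $\varphi(ag)=\tau_\nu(a)\varphi(g)$ for $a\in D^\times$. We put $\langle\varphi,\varphi'\rangle=\sum'_i\langle\varphi(g_i),\varphi'(g_i)\rangle$. For a finitely supported function $\beta$ on $\widehat D^\times/\widehat R^\times$ we have
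$$(B_\beta\varphi)(g_k):=\sum_{\xi}\beta(\xi)\varphi(g_k\xi)={\sum_i}'\sum_{a\in D^\times}\beta(g_k^{-1}ag_i)\,\tau_\nu(a)\varphi(g_i).\tag{1.1}$$
If $\beta$ is bi-invariant under $\widehat R^\times$, this is a Hecke operator. The Brandt operator $B(m)$ belongs to the set of elements of $\widehat R$ with norm in $m\widehat{\mathbf Z}^\times$. The involution $\tilde w_p$ belongs to $\pi_p\widehat R^\times$. The $B(m)$ with $(m,N)=1$ are selfadjoint and commute with all Hecke operators. An *eigenform* is a nonzero eigenfunction of these $B(m)$, with eigenvalues $\lambda(m)$, and of the $\tilde w_p$.

A form is *$p$-essential* if it is orthogonal to the forms belonging to orders that are strictly larger at $p$. It is *essential* if this holds for all $p\mid N$. We use two classical results, both of which are also used in [5].

**Eichler's correspondence** [7, 11]. A nonconstant eigenform $\varphi$ has $\lambda(m)=m^{-\nu}a_f(m)$ for a unique normalized newform $f$ of weight $2+2\nu$ and level dividing $N$. The level is $N$ exactly when $\varphi$ is essential. In that case $f$ determines $\varphi$ up to a scalar, and
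$$\sum_{m\ge1}\langle B(m)\varphi,\varphi\rangle m^{-s}=\langle\varphi,\varphi\rangle L(f,s+\nu).\tag{1.2}$$
Constant forms have $\lambda(m)=\sigma(m)$.

**Rankin–Selberg theory.** For eigenforms $\varphi_1,\varphi_2$ of types $\nu_1\ge\nu_2$ put
$$\mathcal L(s)=\zeta^{(N)}(2s)\sum_{(m,N)=1}\lambda_1(m)\lambda_2(m)m^{-s-1},$$
where the superscript removes the Euler factors at $p\mid N$. If $\varphi_1,\varphi_2$ belong to different newforms, then $\mathcal L$ is entire and of polynomial growth in vertical strips [14], and $\mathcal L(1)\neq0$ [15, 17]. If $\varphi_1$ belongs to $f$ and $\varphi_2$ is constant, then
$$\mathcal L(s)=L^{(N)}(f,s+\nu_1)\,L^{(N)}(f,s+\nu_1+1).\tag{1.3}$$

The lifting is built from a nonzero linear map $P$ from $U_{\nu_1}\otimes U_{\nu_2}$ to vector valued polynomials on $D_\infty^2$. In [5] this map is $\mathcal P_{2,*}\circ\Psi$, where $*$ is $+$ or $s$. For a representation $\rho$ of $GL_2$, and whenever $n(a)=n(a')\neq0$, it satisfies
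$$\begin{aligned}P(\tau_{\nu_1}(a)u\otimes\tau_{\nu_2}(a')v)(axa'^{-1},aya'^{-1})&=P(u\otimes v)(x,y),\\ P(u\otimes v)((x,y)G)&=\rho(G^t)P(u\otimes v)(x,y).\end{aligned}\tag{1.4}$$
If $\nu_2=0$, then $P(u\otimes1)(x,y)=u((y\bar x)^0)$ up to a constant factor. We fix any hermitian scalar product on the space of $\rho$ and write $\tau$ for each $\tau_\nu$.

Put $u_i=\varphi_1(g_i)$, $v_j=\varphi_2(g_j)$ and $P_{ij}=P(u_i\otimes v_j)$. Then
$$Y^{(2)}(\varphi_1,\varphi_2)(Z)=\sum_TA(T)e^{2\pi i\operatorname{tr}(TZ)},\qquad A(T)={\sum_{i,j}}'\sum_{\substack{x,y\in I_{ij}\\ q(x,y)=T}}P_{ij}(x,y).$$

## 2. Planes in quaternary lattices

A *plane lattice* $\Pi$ is a lattice of rank 2, and $\det\Pi=\det q(a,b)$ for a basis $a,b$. We call $\Pi$, or its Gram matrix, *admissible* if its norms are integral and $\operatorname{ord}_p\det\Pi=1$ for all $p\mid N$.

For such $p$, including $p=2$, the Gram matrix is then $p$-integral and has a unit on the diagonal. Hence $\Pi_p$ has an orthogonal basis whose norms have orders 0 and 1. In particular, no larger lattice in $\mathbf Q_p\Pi$ has integral norms.

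**2.1 Local conjugacy**

**Lemma 2.1** *(a) Two elements of $R_p\setminus(\mathbf Z_p+pR_p)$ with equal trace and norm are conjugate under the normalizer of $R_p$.*

*(b) Let $p\mid N$. A pure $z\in R_p$ with $\operatorname{ord}_pn(z)=1$ lies in $\pi_pR_p^\times$. Two such elements of equal norm are conjugate under $R_p^\times$.*

*Proof.* If $D_p$ is a skew field, (a) is the Skolem–Noether theorem. If $p\nmid N$, a cyclic vector puts the element in companion form.

In the remaining case write $t=\begin{pmatrix}t_1&t_2\\pt_3&t_4\end{pmatrix}$ and $\pi_p=\begin{pmatrix}0&1\\-p&0\end{pmatrix}$. One of $t_1-t_4,t_2,t_3$ is a unit. Fix $t_0\in\mathbf Z_p$ that is a root of the characteristic polynomial modulo $p$. Conjugating by $\pi_p$ and by an upper unipotent matrix as needed, we can make $t_4\equiv t_0\bmod p$ and $t_2$ a unit. Then $\begin{pmatrix}t_2&0\\t_4-t_0&1\end{pmatrix}\in R_p^\times$ conjugates $t$ to a matrix with second column $(1,t_0)^t$. That matrix is determined by its trace and norm.

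The first claim of (b) is clear in a skew field. Otherwise $n(z)=-t_1^2-pt_2t_3$ forces $p\mid t_1$, so $\pi_p^{-1}z\in R_p^\times$. The normalizer is therefore $R_p^\times z^{\mathbf Z}$, and (a) gives the second claim. □

**2.2 Balanced pairs**

Call $(x,x')\in D^2$ *balanced* if $n(x)=n(x')$, and call this number its norm. We study the relation
$$ax=x'a',\qquad (x,x')\in I_{ij}\times I_{kl},\quad(a,a')\in I_{ki}\times I_{lj}\tag{2.1}$$
between balanced pairs. It is equivalent to $\bar x\bar a=\bar a'\bar x'$, so the two pairs play symmetric roles. For fixed $(x,x')\neq0$ we identify a solution with its first coordinate. The solutions then form the lattice
$$\Lambda(x,x')=I_{ki}\cap x'I_{lj}x^{-1}.$$
In local arguments we replace $x$ by $g_i^{-1}xg_j$, and so on, so that all four ideals become $R_p$.

**Lemma 2.2** *Let $(x,x')$ be a primitive balanced pair of norm $m$, and let $\Lambda=\Lambda(x,x')$. For $p\nmid N$, the index of $\Lambda_p$ in $(I_{ki})_p$ is $|m|_p^{-1}$, and $\Lambda_p^\#x=\Lambda(\bar x,x')_p$. If $(m,N)=1$, then $\Lambda$ has index $m$ in $I_{ki}$.*

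*Proof.* To compute the index at $p\nmid N$ we may take $x,x'$ diagonal, with entries of orders $r_1,r_2$ and $r_1',r_2'$. The index has order $\sum_{s,t}\max(0,r'_s-r_t)$. This equals $\operatorname{ord}_pm$, because $r_1+r_2=r_1'+r_2'=\operatorname{ord}_pm$ and one of the four numbers is 0.

Next, $\Lambda_p^\#x=R_px+x'R_p$ is contained in $R_p\cap x'R_p\bar x^{-1}$. Both have index $|m|_p^{-1}$ in $R_p$, so they are equal. Finally, if $(m,N)=1$, then $x,x'$ are units at every $p\mid N$. □

**Lemma 2.3** *Relation (2.1) gives a bijection $\Pi\leftrightarrow\Pi^+$ between the primitive plane lattices of balanced pairs in $I_{ij}\times I_{kl}$ and those in $I_{ki}\times I_{lj}$. A nonzero balanced pair $(x,x')$ lies in $\Pi$ if and only if $\Pi^+\subset\Lambda(x,x')$. If either lattice is admissible, then $\det\Pi=\det\Pi^+$.*

*Proof.* Let $(x,x'),(y,y')$ be a basis of $\Pi$. Put $\omega=y\bar x-x\bar y$ and $\omega'=y'\bar x'-x'\bar y'$. Then $\omega^2=\omega'^2=-d$, where $d=4\det\Pi$. A pair $(a,a')$ is related to all of $\Pi$ exactly when $a'=x'^{-1}ax$ and $a$ lies in
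$$E=\{a\in D:a\omega=\omega'a\}.\tag{2.2}$$
By Skolem–Noether, $E$ is a plane. Put $\Pi^+=E\cap\Lambda$, where $\Lambda=\Lambda(x,x')$. Symmetry gives the first two assertions.

Let $p\nmid N$. The map $u\mapsto\omega'u\omega^{-1}$ is an orthogonal involution with fixed space $E$. So, if $\operatorname{pr}$ is the orthogonal projection to $E$,
$$J(u):=\operatorname{pr}(u)\,\omega=\tfrac12(u\omega+\omega'u)=uy\bar x-x'\bar y'u .$$
Using $q(x,y)=q(x',y')$ we find
$$x'^{-1}J(u)x=\bar x'uy-\bar y'ux,$$
$$J(x'ux^{-1})=y'u\bar x-x'u\bar y,\qquad x'^{-1}J(x'ux^{-1})x=\bar x'y'u-u\bar yx .$$
Thus $J$ maps $\Lambda_p^\#=R_p+x'R_px^{-1}$ into $\Lambda_p$. Since $\Pi^+$ is primitive, $\operatorname{pr}\Lambda^\#=(\Pi^+)^\#$. Hence $(\Pi_p^+)^\#\omega\subset\Pi_p^+$. With $d^+=4\det\Pi^+$, comparison of determinants gives $d^2/d^+\in d^+\mathbf Z_p$. So $\operatorname{ord}_pd^+\le\operatorname{ord}_pd$, and symmetry gives equality.

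Let $p\mid N$. By symmetry we may assume $\Pi$ admissible. Then $\Pi_p$ has a basis $(x,x'),(zx,z'x')$, with $x,x'$ units and $z,z'$ as in Lemma 2.1(b). Write $z'=\epsilon z\epsilon^{-1}$ with $\epsilon\in R_p^\times$. Then $\Pi_p^+=\epsilon\,\mathbf Z_p[z]$, whose determinant has order 1. □

**2.3 Poisson summation**

Fix a smooth function $w\ge0$, not identically zero, supported in $[1,2]$. Put
$$W(t)=\sum_{m\ge1}(2\pi m^2t-1)e^{-\pi m^2t},\qquad V(t)=4\pi\int_0^\infty w(r)W(t/r)r^2\,dr .$$
The theta function $\theta(t)=\sum_ae^{-\pi t|a|^2}$ of a plane lattice of covolume 1 satisfies $t\theta(t)=\theta(1/t)$. Hence $\theta(1)+2\theta'(1)=0$. Collecting the multiples of each primitive vector gives, for every plane lattice $\Pi$,
$$\sum_{a\in\Pi\ \mathrm{primitive}}W\bigl(n(a)/\sqrt{\det\Pi}\bigr)=1.\tag{2.3}$$

Jacobi's inversion formula gives $1-2W(t)=2\sqrt t\,\frac d{dt}\sum_{m\in\mathbf Z}e^{-\pi m^2/t}$. So $V(0)>0$, and $V'$ vanishes to infinite order at 0. Also $V$ and its derivatives decay rapidly at infinity. The Mellin transform of $V$ therefore decays rapidly in vertical strips, and its only pole is at 0, with residue $V(0)$. Shifting the contour gives
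$$\lim_{X\to\infty}\sum_m\gamma(m)V(m/X)=V(0)\,\mathcal D(0)\tag{2.4}$$
whenever $\mathcal D(s)=\sum\gamma(m)m^{-s}$ continues holomorphically, with polynomial growth, to $\operatorname{Re}s>-\frac12$.

To an oriented plane lattice in $D$ with positive basis $a,b$ we attach the pure quaternions
$$z=(\bar ab)^0,\qquad z'=(b\bar a)^0=aza^{-1}.\tag{2.5}$$
They depend only on $a\wedge b$, and both have norm $\det\Pi$.

**Lemma 2.4** *Let $\Lambda\subset D$ be a lattice of rank 4 with integral norms, $\chi$ a periodic function on $\frac14\mathbf Z$, and $F$ a smooth function of two pure unit quaternions. Let $\beta(a)$ be the mean of $\chi(\det q(a,b))$ over $b\in\Lambda$. Let $K(a)$ be the mean of $F(\eta,a\eta a^{-1})$ over the pure unit quaternions $\eta$. Then, as $X\to\infty$,*
$$\sum_{\Pi}\chi(\det\Pi)F(\tilde z,\tilde z')\,w\Bigl(\frac{\sqrt{\det\Pi}}X\Bigr)=\frac{X^3}{\operatorname{vol}\Lambda}\sum_{0\ne a\in\Lambda}\frac{\beta(a)K(a)}{n(a)}V\Bigl(\frac{n(a)}X\Bigr)+O(X^{3/2}),$$
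*where $\Pi$ runs over all oriented plane sublattices of $\Lambda$.*

*Proof.* Insert (2.3) on the left. An oriented $\Pi$ with a primitive vector $a$ is the same as a vector $a\ne0$ of $\Lambda$ with a class $b\in\Lambda/\mathbf Za$ outside $\mathbf Qa$. Let $b^\perp$ be the component of $b$ orthogonal to $a$. The left side becomes
$$\sum_{a\neq0}\ \sum_{b\in\Lambda/\mathbf Za}\chi(\det q(a,b))\,H_a\Bigl(\frac{|a|b^\perp}X\Bigr),\qquad H_a(y)=F(\tilde a^{-1}\tilde y,\tilde y\tilde a^{-1})\,w(|y|)\,W\Bigl(\frac{n(a)}{X|y|}\Bigr).$$
Poisson summation on $D_\infty/\mathbf Za$ turns the inner sum into
$$\frac{X^3}{n(a)\operatorname{vol}\Lambda}\sum_{\xi\perp a}\beta_\xi\,\widehat H_a(X\xi/|a|).$$
Here $\xi$ lies in a lattice independent of $a$, $|\beta_\xi|\le\max|\chi|$, and $\beta_0=\beta(a)$. The terms with $\xi=0$ give the main term. The derivatives of $H_a$ are $O((1+n(a)/X)^{-4})$, so the other terms contribute
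$$\ll\sum_{a\ne0}\frac{X^3}{n(a)}\Bigl(\frac{|a|}X\Bigr)^5\Bigl(1+\frac{n(a)}X\Bigr)^{-4}\ll X^{3/2}.\qquad\square$$

**Lemma 2.5** *Let $(a,a')\in N^{-5}(I_{ki}\times I_{lj})$ be balanced and nonzero. Let $\mathcal M$ be the set of $x\in I_{ij}$ with $x'=axa'^{-1}\in I_{kl}$ and $(n(x),N)=1$, and let $\mu(a,a')$ be its density in $I_{ij}$. If $h$ is smooth and supported in $1\le n(x)\le2$, then for $r>0$ and $\ell\ge0$*
$$\sum_{x\in\mathcal M}h(x/r)=\frac{\mu(a,a')\,r^4}{\operatorname{vol}R}\int h+O\Bigl(\|h\|\,r^4\bigl(n(a)/r^2\bigr)^\ell\Bigr),$$
*uniformly in $a,a'$. Here $\|h\|$ bounds the derivatives of $h$ up to an order depending on $\ell$. For $\ell=1$ the same holds for the sum over those $x$ with $(x,x')$ primitive, with the main term divided by $\zeta^{(N)}(4)$.*

*Proof.* If $r\le|a|$, both the sum and the main term are $O(\|h\|r^4)$. Otherwise apply Poisson summation. The set $\mathcal M$ is a union of cosets of $N\Lambda'$, where $\Lambda'=I_{ij}\cap a^{-1}I_{kl}a'$. The lattice $a\Lambda'^\#=aI_{ij}^\#+I_{kl}^\#a'$ lies in a fixed lattice, so the frequencies are $\gg|a|^{-1}$ apart. The decay of $\widehat h$ gives the estimate. The last assertion follows by Möbius inversion, since $\sum\delta^{-2}$ converges. □

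Put $\alpha=g_k^{-1}ag_i$ and $\alpha'=g_l^{-1}a'g_j$, and give $R_p$ measure 1. Then
$$\mu(a,a')=\prod_{p\nmid N}\operatorname{meas}(R_p\cap\alpha^{-1}R_p\alpha')\prod_{p\mid N}\operatorname{meas}(R_p^\times\cap\alpha^{-1}R_p^\times\alpha').\tag{2.6}$$
This depends only on the double cosets of $\alpha$ and $\alpha'$ under $\widehat R^\times$.

## 3. The key proposition

**Proposition 3.1** *Let $\varphi_1,\varphi_2$ be eigenforms with the same eigenvalues under all $\tilde w_p$. Suppose that they belong to different newforms, or that $\varphi_2$ alone is constant. If $A(T)=0$ for all admissible $T$, then $\mathcal L(1)=0$.*

*Proof.* We use Lemma 2.4 with $\chi$ the characteristic function of the admissible determinants. For a balanced pair $(x,x')\in I_{ij}\times I_{kl}$ of norm prime to $N$, take $\Lambda=\Lambda(x,x')$ and
$$F_{x,x'}(\eta,\eta')=\bigl\langle P_{ij}(\tilde x,\eta\tilde x),P_{kl}(\tilde x',\eta'\tilde x')\bigr\rangle .$$
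Write $K_{x,x'}$ for the resulting function $K$.

Here $\beta(a)=\prod_{p\mid N}\beta_p(g_k^{-1}ag_i)$, where for $\alpha\in R_p$
$$\beta_p(\alpha)=\operatorname{meas}\{b\in R_p:\operatorname{ord}_p\det q(\alpha,b)=1\}.$$
This function is bi-invariant under $R_p^\times$ and periodic modulo $p^4R_p$. Taking $b$ near $\pi_p$ shows that $\beta_p(1)>0$. If $\beta_p(\alpha)\ne0$, then $\alpha$ is a primitive vector of a lattice $\epsilon\mathbf Z_p[z]$, with $\epsilon$ a unit and $z$ as in Lemma 2.1(b). So $\beta_p$ is supported on $R_p^\times\cup\pi_pR_p^\times$.

For $M,X\ge1$ put
$$S(M,X)={\sum_{i,j,k,l}}'\ \sum_{(x,x')}w\Bigl(\frac{n(x)}M\Bigr)\sum_{0\ne a\in\Lambda(x,x')}\frac{\beta(a)K_{x,x'}(a)}{n(a)}V\Bigl(\frac{n(a)}X\Bigr),$$
where $(x,x')$ runs over all balanced pairs in $I_{ij}\times I_{kl}$ of norm prime to $N$. The innermost sum depends only on the ray through $(x,x')$.

*Step 1. For fixed $M$, $S(M,X)\to0$ as $X\to\infty$.*

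Let $T$ be admissible. Summing over $(x,x'),(y,y')\in I_{ij}\times I_{kl}$ with $q(x,y)=q(x',y')=T$ gives
$${\sum_{i,j,k,l}}'\sum P_{ij}(x,y)\otimes\overline{P_{kl}(x',y')}=A(T)\otimes\overline{A(T)}=0 .$$
Sort the terms by the primitive lattice containing the two pairs, which is again admissible. By (1.4) and induction on $\det T$, the sum over the bases of primitive lattices vanishes too. Now orthonormalize these bases, using a triangular matrix that depends only on $T$. This gives
$${\sum_{i,j,k,l}}'\sum F_{x,x'}(\tilde\omega,\tilde\omega')=0,\tag{3.1}$$
summed over the same bases, with $\omega,\omega'$ as in Lemma 2.3.

Fix a primitive $(x,x')$ of norm $m$. Its completions $(y,y')$ to such bases, with $0\le\operatorname{tr}(x\bar y)<2m$, enumerate the oriented admissible primitive $\Pi$ containing it. By Lemma 2.3 they also enumerate the oriented admissible primitive $\Pi^+\subset\Lambda(x,x')$, with the same determinants. By (2.2) we can match the orientations so that $\Pi^+$ has $(\tilde z,\tilde z')=(\tilde\omega,\tilde\omega')$. The other admissible sublattices of $\Lambda(x,x')$ are the $\sigma(\delta)$ sublattices of index $\delta$ in each such $\Pi^+$, for $\delta$ prime to $N$.

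Hence, by (3.1), the left side of Lemma 2.4 vanishes when summed over $i,j,k,l$ and all primitive $(x,x')$ of a given norm $m$ prime to $N$. These finitely many lattices $\Lambda(x,x')$ all have covolume $m\operatorname{vol}R$. Division by $X^3$ proves the claim.

*Step 2. Uniformly in $M$ and $X$,*
$$S(M,X)\ll M^6X^{-5}.\tag{3.2}$$

Write each pair as $\delta(x,x')$ with $(x,x')$ primitive. The functions $G_{x,x'}(a)=-K_{x,x'}(a)V'(n(a))$ are Schwartz functions depending smoothly on $\tilde x,\tilde x'$. The $X$-derivative of the innermost sum in $S$ is
$$X^{-2}\sum_{a\in\Lambda(x,x')}\beta(a)G_{x,x'}(a/\sqrt X)=\frac1{n(x)\operatorname{vol}R}\sum_\xi\widehat\beta(g_k^{-1}\xi g_i)\,\widehat G_{x,x'}(\sqrt X\xi).$$
Here $\xi$ lies in $\Lambda(x,x')_p^\#$ for all $p\nmid N$, and $\widehat\beta=\prod_{p\mid N}\widehat\beta_p$. Each $\widehat\beta_p$ is bi-invariant under $R_p^\times$ and supported in $p^{-5}R_p$. The terms with $\xi=0$ add up to a quantity $C(M)$ independent of $X$.

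In the other terms put $c=\xi x$ and $c'=x'^{-1}c\bar x$. By Lemma 2.2, $(c,c')$ runs over the nonzero balanced pairs in $N^{-5}(I_{kj}\times I_{li})$ with $c\bar x=x'c'$. Summing over $x$ first, with $r=\sqrt M/\delta$, we obtain
$$\frac{\partial S}{\partial X}=C(M)+\frac1{\operatorname{vol}R}\sum_{(\delta,N)=1}\ {\sum_{i,j,k,l}}'\ \sum_{(c,c')}\widehat\beta(g_k^{-1}cg_j)\,r^{-2}\sum_xh(x/r),$$
where
$$h(x)=\frac{w(n(x))}{n(x)}\,\widehat G_{x,\,c\bar xc'^{-1}}\bigl(\sqrt X\,r^{-1}cx^{-1}\bigr),\qquad\|h\|\ll\Bigl(\frac{r^2}{Xn(c)}\Bigr)^6 .$$
Apply the primitive case of Lemma 2.5 to the sum over $\bar x\in I_{ji}$. The errors contribute
$$\ll\sum_\delta\sum_{(c,c')}n(c)\Bigl(\frac M{\delta^2Xn(c)}\Bigr)^6\ll\Bigl(\frac MX\Bigr)^6,$$
because there are $O(t^4)$ pairs of norm at most $t$.

We claim that the main terms cancel. Let $s_1,\dots,s_4\in D_\infty$ have norm 1. Substitute $x\mapsto s_1xs_2^{-1}$ in $\int h$, and $a\mapsto s_3as_1^{-1}$ in the Fourier integral. By (1.4), $\int h$ is invariant under
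$$(c,c',u_i,v_j,u_k,v_l)\mapsto\bigl(s_3cs_2^{-1},\ s_4c's_1^{-1},\ \tau(s_1)u_i,\ \tau(s_2)v_j,\ \tau(s_3)u_k,\ \tau(s_4)v_l\bigr).$$
We can thus move to $c=c'=|c|$, where the stabilizer is given by $s_3=s_2$ and $s_4=s_1$. By Schur's lemma, $\int h=0$ if $\nu_1\ne\nu_2$. If $\nu_1=\nu_2$, then $\int h$ equals
$$\langle\tau(c)v_j,u_k\rangle\,\langle\tau(c')u_i,v_l\rangle$$
times a function of $Xn(c)/r^2$. By (2.6) and (1.1), the main terms with given $\delta$ and $n(c)$ then form a linear combination of products $\langle B\varphi_2,\varphi_1\rangle\langle B'\varphi_1,\varphi_2\rangle$, with Hecke operators $B,B'$. These vanish since $\lambda_1\ne\lambda_2$.

Thus $\partial S/\partial X=C(M)+O(M^6X^{-6})$. Step 1 forces $C(M)=0$, and integration from $X$ to $\infty$ gives (3.2).

*Step 3. The main term of $S$.*

In the definition of $S$, sum first over $x$ for a fixed balanced pair $(a,a')\in I_{ki}\times I_{lj}$. Apply Lemma 2.5 with $\ell=30$ and $h(x)=w(n(x))K_{x,axa'^{-1}}(a)$.

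Up to a positive constant, $\int h$ is the mean of $\langle P_{ij}(x,y),P_{kl}(axa'^{-1},aya'^{-1})\rangle$ over all orthonormal pairs $x,y$. By (1.4) and Schur's lemma, this is a fixed positive multiple of $\langle\tau(a)u_i,u_k\rangle\langle\tau(a')v_j,v_l\rangle$. Therefore, with $C_1>0$,
$$S(M,X)=C_1M^2\sum_m\gamma(m)V(m/X)+O(M^{-28}X^{33}),\tag{3.3}$$
$$\gamma(m)=\frac1m{\sum_{i,j,k,l}}'\ \sum_{n(a)=n(a')=m}\beta(a)\,\mu(a,a')\,\langle\tau(a)u_i,u_k\rangle\langle\tau(a')v_j,v_l\rangle .$$

We evaluate $\gamma$ using (2.6). At $p\mid N$, a pair contributes only if $\alpha,\alpha'$ both lie in $R_p^\times$ or both lie in $\pi_pR_p^\times$. The local factor of $\mu$ is then $\operatorname{meas}R_p^\times$. The second case applies $\tilde w_p$ to both forms, and the two eigenvalues have product 1.

For a multiple of a primitive pair whose norm has prime-to-$N$ part $t$, the remaining factors of $\mu$ have product $1/t$, by Lemma 2.2 and symmetry. Without this weight, (1.1) shows that all pairs whose norm has prime-to-$N$ part $t$ contribute a fixed multiple of $\lambda_1(t)\lambda_2(t)$. Passing to primitive pairs by Möbius inversion, and then summing over their multiples, we get
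$$\sum_m\frac{\gamma(m)}{m^s}=C_2\prod_{p\mid N}\Bigl(\beta_p(1)+\frac{\beta_p(\pi_p)}{p^{s+1}}\Bigr)\cdot\frac{\zeta^{(N)}(2s+2)}{\zeta^{(N)}(2s+4)}\sum_{(t,N)=1}\frac{\lambda_1(t)\lambda_2(t)}{t^{s+2}}$$
with $C_2>0$. This is $\mathcal L(s+1)$ times a function that is holomorphic and bounded for $\operatorname{Re}s>-\frac12$ and positive at $s=0$.

Finally take $X=M^{9/10}$. Then (3.2) and the error in (3.3) are both $o(M^2)$. So $\sum_m\gamma(m)V(m/X)\to0$, and (2.4) gives $\mathcal L(1)=0$. □

## 4. Liftings with a constant form

**Proposition 4.1** *Let $\varphi_1$ be a nonconstant essential eigenform of type $\nu$, with newform $f$. If $L(f,\nu+1)=0$, then $Y^{(2)}(\varphi_1,1)=0$.*

*Proof.* Put $L_i=\{t^0:t\in I_{ii}\}$ and
$$c(d)={\sum_i}'\sum_{z\in L_i,\ n(z)=d}u_i(z).$$
We first show that every $c(d)$ vanishes.

Let $\widehat L=\{t^0:t\in\widehat R\}$, and let $\widehat C\subset\widehat L$ be the span of the commutators of $\widehat R$. The *class* of $z\in L_i$ is the image of $g_i^{-1}zg_i$ in the finite group $\widehat L/\widehat C$. Let $c_\kappa(d)$ be the part of $c(d)$ coming from the class $\kappa$.

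The map (2.5) sends $1\wedge b$ to $(b^0,b^0)$, and in general $z-z'=\bar ab-b\bar a$. Working locally, we see that it maps $\bigwedge^2I_{ki}$ onto the lattice of pairs in $L_i\times L_k$ with equal classes. It is injective, since both lattices have rank 6.

A nonzero pair with $n(z)=n(z')$ is decomposable: write $z'=aza^{-1}$ and take $b=az/n(a)$. If it is $\delta$ times a primitive vector, it therefore comes from exactly $\sigma(\delta)$ oriented plane sublattices of $I_{ki}$.

Apply Lemma 2.4 with $\Lambda=I_{ki}$, $\chi=1$ and $F(\eta,\eta')=u_i(\eta)\overline{u_k(\eta')}$. Then $K(a)=\langle\tau(a)u_i,u_k\rangle$. Summation over $i,k$ gives
$$\sum_{\delta\ge1}\delta\sum_\kappa\sum_{d>0}\frac{|c_\kappa(d)|^2}{d^\nu}\,w\Bigl(\frac{\delta\sqrt d}X\Bigr)=\frac{X^3}{\operatorname{vol}R}\sum_m\frac{\langle B(m)\varphi_1,\varphi_1\rangle}mV\Bigl(\frac mX\Bigr)+O(X^{3/2}).$$
The right side is $o(X^3)$ by (1.2) and (2.4). All terms on the left are nonnegative, so
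$$\sum_{d\le t}|c(d)|^2=o(t^{\nu+3/2}).\tag{4.1}$$

Now we use Rankin's argument. The ternary theta series $\vartheta(x+iy)=\sum_dc(d)e^{8\pi id(x+iy)}$ has weight $\nu+\frac32$, so $\Phi=y^{\nu+3/2}|\vartheta|^2$ is invariant under some group $\Gamma_0(N')$. By (4.1), $\int_0^1\Phi\,dx\to0$ as $y\to0$. Hence, as $s\downarrow1$,
$$(s-1)\int_{\Gamma_0(N')\backslash\mathbf H}\Phi\,E_s\,\frac{dx\,dy}{y^2}=(s-1)\int_0^1\!\!\int_0^1\Phi\,y^{s-2}\,dx\,dy\longrightarrow0 .$$
Here $E_s$ is the Eisenstein series of the cusp $\infty$, with the finitely many terms of height greater than 1 omitted at each point. Since $(s-1)E_s$ tends pointwise to a positive constant, Fatou's lemma gives $\Phi=0$. Thus $c(d)=0$ for all $d\ge0$. By Möbius inversion, the part of $c(d)$ coming from the $z$ of any given content in $L_i$ also vanishes.

It remains to express $A(T)$ through these sums. The coefficient $A(0)$ is a multiple of $c(0)$. Otherwise we may assume $T=\begin{pmatrix}m&r/2\\r/2&m'\end{pmatrix}$ with $m>0$. Substitute $t=y\bar x$ and apply (1.1) to the constant form. Up to a constant factor,
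$$A(T)={\sum_i}'\sum_{\substack{t\in I_{ii}\\ \operatorname{tr}t=r,\ n(t)=mm'}}\psi(g_i^{-1}tg_i)\,u_i(t^0),$$
where $\psi(t)$ counts the cosets $\xi\widehat R^\times\subset\widehat R$ with $n(\xi)\in m\widehat{\mathbf Z}^\times$ and $t\xi\in m\widehat R$.

As $t$ varies, $t^0$ runs once through the vectors of norm $\det T$ in $L_i$, because $n(t^0)$ determines the parity of the trace. The function $\psi$ is invariant under conjugation by the normalizer of $\widehat R$. If $t^0$ has content $\delta$, write $t=t_0+\delta t_1$ with $t_0\in\mathbf Z$, $t_1\in I_{ii}$ and $\operatorname{tr}t_1\in\{0,1\}$. Lemma 2.1(a), applied to $t_1$, shows that $\psi(g_i^{-1}tg_i)$ depends only on $T$ and $\delta$. If $t^0=0$, it depends only on $T$. Hence $A(T)=0$. □

## 5. Nonvanishing

The two propositions now yield Theorem 5.1 of [5].

**Theorem 5.1** *Let $\varphi_1,\varphi_2$ be nonproportional eigenforms of types $\nu_1\ge\nu_2$ with the same eigenvalues under all $\tilde w_p$. Suppose that for every $p\mid N$ one of them is $p$-essential. When they are nonconstant, let $f,g$ be their newforms, of weights $k_i=2+2\nu_i$ and with levels of least common multiple $N$.*

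*Then $Y^{(2)}(\varphi_1,\varphi_2)=0$ if and only if $\nu_2=0$, one of the forms, say $\varphi_2$, is constant, and $L(f,k_1/2)=0$.*

*Proof.* Suppose that neither form is constant. If $f=g$, this newform has level $N$, and $\varphi_1,\varphi_2$ are proportional by Eichler's correspondence. So $f\ne g$ and $\mathcal L(1)\ne0$. By Proposition 3.1 the lifting is nonzero.

If one form is constant, we may take it to be $\varphi_2$, since for $\nu_1=\nu_2=0$ the lifting is symmetric in the two forms. A constant is not $p$-essential when $R_p$ is not maximal, so $\varphi_1$ is essential. If $L(f,k_1/2)=0$, the lifting vanishes by Proposition 4.1.

Conversely, if the lifting vanishes, Proposition 3.1 and (1.3) give
$$L^{(N)}(f,k_1/2)\,L^{(N)}(f,k_1/2+1)=0 .$$
The second factor is an absolutely convergent Euler product, hence nonzero. The first is $L(f,k_1/2)\prod_{p\mid N}(1\pm p^{-1})$. Therefore $L(f,k_1/2)=0$. □

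*Remark:* For two cusp forms, the hypothesis on $p$-essential forms served only to ensure $f\ne g$, and it can be replaced by that condition. In each nonvanishing case the proof also gives a coefficient $A(T)\ne0$ with $\operatorname{ord}_p\det T=1$ for all $p\mid N$.

## 6. An example

The last remark can be compared with the computation in [5, Section 6]. There $N=17$, the newforms have weights 4 and 2, and the lifting has weight 3. The matrices
$$\begin{pmatrix}3&1\\1&6\end{pmatrix},\qquad\begin{pmatrix}5&\frac12\\ \frac12&6\end{pmatrix}$$
have determinants $17$ and $7\cdot17/4$, so they are admissible. The coefficients listed for them in [5] are $-32$ and $-64$.
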